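# The connected components of the moduli spaces of surfaces with $p_g=4$ and $K^2=6,7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the moduli space of surfaces of general type with $p_g=4$ and $K^2=6$ is connected. This settles the question left open by Horikawa's classification of 1978. We also prove that the moduli space for $p_g=4$ and $K^2=7$ has exactly two connected components, which settles the question left open by Bauer's classification of 2001. One of the two components is characterized by a canonical involution.

## 1. Introduction

We work over $\mathbb C$. Let $\mathcal M_n$ be the Gieseker moduli space of surfaces of general type with $p_g=4$ and $K^2=n$. Noether's inequality gives $n\ge4$, and the surfaces are regular for $n\le7$ by [De]. Horikawa proved that $\mathcal M_4$ and $\mathcal M_5$ are connected [H1, H2]. For $n=6,7$ the surfaces have been classified, but to my knowledge the number of connected components has remained unknown.

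### Previously known results

Horikawa [H3] divided $\mathcal M_6$ into eleven strata, grouped into types I–V. He found four irreducible components and at most three connected components. We need the definitions of only two types. In both, $|K|$ is base point free. The canonical map has degree 1 or 2 for **type I**, and degree 3 for **type II**.

Bauer, Catanese and Pignatelli connected type II to type III. Together with Horikawa's deformations this gives the following (see [BCP2, Theorem 0.1] and the diagram preceding it).

> **(K6)** All surfaces of types I and IV lie in a single connected component of $\mathcal M_6$. So do all surfaces of types II, III and V.

They asked whether $\mathcal M_6$ is disconnected, and suggested a reason why it might be [BCP2, Question 0.2].

For $K^2=7$ the best result is due to Bauer [Ba]; see also [BCP3, §3.3].

> **(K7)** $\mathcal M_7$ has three irreducible components $\mathcal N_{36},\mathcal N'_{36},\mathcal N_{38}$, of dimensions $36,36,38$. The first two meet. The component $\mathcal N_{36}$ contains surfaces with birational canonical map, namely those of [Ci].

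Whether $\mathcal M_7$ has one or two connected components is stated as an open problem in [BCP1, Introduction] and [BCP3, §3.3]. The canonical models of these surfaces were studied further in [Ga].

### New results

**Theorem A.** *The space $\mathcal M_6$ is connected. Thus all minimal surfaces of general type with $p_g=4$ and $K^2=6$ are deformation equivalent, and hence diffeomorphic.*

**Theorem B.** *The space $\mathcal M_7$ has exactly two connected components, $\mathcal N_{36}\cup\mathcal N'_{36}$ and $\mathcal N_{38}$. A surface lies in $\mathcal N_{38}$ if and only if its canonical map has degree 2 onto a quadric and it has no genus 2 pencil.*

The numbers of deformation classes for $p_g=4$ and $K^2=4,5,6,7$ are therefore $1,1,1,2$. All minimal surfaces in $\mathcal M_7$ are homeomorphic [Ba], so their topological type does not separate the two components.

### Method

For $K^2=8$, Bauer and Pignatelli [BP] single out the surfaces whose canonical map factors through an involution, and describe them by a genus 0 pencil on the quotient. We use such a pencil in one direction of Proposition 2.5. For $K^2=7$ we study surfaces carrying a line bundle $A$ with
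$$A^2=1,\qquad KA=3,\qquad h^0(2A)=4.$$
We show that $A$ and these four sections survive every deformation (§§2–4).

For $K^2=6$, surfaces of type II carry a class with the same intersection numbers. They have no canonical involution, and $h^0(2A)$ is only 3, so the argument breaks down. This indicates where to look for a deformation, and we write one down in §5.

The classifications enter our proofs only through (K6) and (K7).

**Conventions.** Connected components of the moduli space are deformation classes, whether one uses minimal or canonical models [Ca, Theorem 24]. Deformation equivalence is generated by smooth proper families over a disc $\Delta$. If one fibre of such a family is minimal of general type, then all are, with the same invariants. A *genus 2 pencil* is a fibration over $\mathbb P^1$ with fibres of genus 2. Standard facts about surfaces are taken from [BHPV].

## 2. From the involution to a line bundle

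In §§2–4, $S$ is a minimal surface of general type with $K^2=7$ and $p_g=4$. Thus $q=0$ and $\chi(\mathcal O_S)=5$.

**Lemma 2.1.** *Let $|M|$ have positive dimension and no fixed components. Then $KM\ge2$.*

*(a) If $KM=2$, then $|M|$ is a genus 2 pencil.*

*(b) If $KM=3$, then $M^2=1$ and $|M|$ is a pencil with one simple base point. Its general member is a smooth irreducible curve of genus 3.*

*Proof.* We have $KM>0$, $\;0\le 7M^2\le (KM)^2$, and $M^2\equiv KM \pmod 2$.

If $KM\le2$, then $M^2=0$ and $KM=2$. So $|M|$ is composed with a fibration, whose base is $\mathbb P^1$ because $q=0$. Its fibres have canonical degree at least 2, so $M$ is a single fibre.

If $KM=3$, then $M^2=1$. Two general members meet transversally in one point, so the general member $C$ is smooth by Bertini's theorem. It is connected because $M$ is nef and big, and it has genus 3. Finally, $h^0(M)\le 1+h^0(M|_C)\le2$. ∎

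**Lemma 2.2.** *Suppose $A^2=1$ and $KA=3$. Then $AD=0$ for every $(-2)$-curve $D$, and $AD=1$ for every fibre $D$ of a genus 2 pencil.*

*Proof.* The Cauchy–Schwarz inequality in the negative definite space $K^\perp$ gives
$$(7AD-3KD)^2\le 2\big((KD)^2-7D^2\big).$$
In the two cases this reads $49(AD)^2\le28$ and $(7AD-6)^2\le8$. ∎

**Definition.** A line bundle $A$ on $S$ is **special** if
$$A^2=1,\qquad KA=3,\qquad h^0(A)\ge2,\qquad h^0(2A)\ge4.$$

We write $B=K-A$ and $E=K-2A$. Then
$$E^2=-1,\qquad KE=AE=1,\qquad \chi(A)=\chi(2A)=4.$$

**Lemma 2.3.** *If $S$ has a special line bundle, then it has no genus 2 pencil.*

*Proof.* Suppose $f:S\to\mathbb P^1$ is such a pencil, with general fibre $\Phi$. By Lemma 2.2, $A\Phi=1$.

If $|2A|$ were composed with $f$, we would have $2A\sim3\Phi+Z$ with $Z\ge0$ and $KZ=0$. Then $AZ=0$ by Lemma 2.2, and intersecting with $A$ gives $2=3$. Hence the restriction of $H^0(2A)$ to $\Phi$ has rank at least 2. As $2A|_\Phi$ has degree 2, it equals $\omega_\Phi$.

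So $E$ is trivial on $\Phi$, and $f_*\mathcal O(E)=\mathcal O(d)$ for some $d$. Thus $E\sim V+d\Phi$, where $V$ is effective, vertical, and contains no full fibre. We have $V^2=-1$ and $KV=1-2d$.

A genus 2 pencil has no multiple fibres. By Zariski's lemma, a nonzero effective divisor that is supported in a fibre, and does not contain that fibre, therefore has square at most $-1$. In particular $V$ is supported in one fibre $\Phi_0$.

Write $\Phi_0-V=P-Q$, with $P,Q\ge0$ having no common component. Then $P\ne0$. If $Q\ne0$, we get $-1=(P-Q)^2\le-2$. So $Q=0$. It follows that $0\le KV\le2$, and hence $d=0$.

Now $P^2=-1$ and $KP=1$, so $p_a(P)=1$. If $P=P_1+P_2$ with $P_i>0$, then $2P_1P_2=-1-P_1^2-P_2^2>0$. Thus $P$ is 1-connected and $h^0(\omega_P)=1$.

Since $K\sim2A+V$, the restriction of $H^0(K)$ to $\Phi$ has rank 2. So $h^0(K-\Phi)=2$. Since $2A\sim K-\Phi+P$, there is an exact sequence
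$$0\to\mathcal O(K-\Phi)\to\mathcal O(2A)\to\omega_P\to0.$$
It gives $h^0(2A)\le3$, a contradiction. ∎

**Lemma 2.4.** *Let $A$ be special.*

*(a) $|A|$ is a pencil with one simple base point $p$. Its general member $C$ is a smooth hyperelliptic curve of genus 3, and $p$ is a Weierstrass point of $C$.*

*(b) $h^0(2A)=4$ and $h^0(3A)=6$.*

*(c) $h^0(B)=2$ and $h^1(A)=h^1(B)=0$. The multiplication map*
$$\mu_0:H^0(A)\otimes H^0(B)\to H^0(K)$$
*has kernel isomorphic to $H^0(E)$, and $h^0(E)\le1$.*

*Proof.* Write $|A|=|M|+Z$, with $Z$ the fixed part. Lemmas 2.1 and 2.3 give $KM=3$, $M^2=1$ and $KZ=0$. Then $AZ=0$, so $1=M^2=1+Z^2$ and $Z=0$. Thus Lemma 2.1(b) applies to $|A|$, and $A|_C=\mathcal O_C(p)$.

Restriction to $C$ gives
$$4\le h^0(2A)\le2+h^0(C,2p)\le4.$$
This proves (a) and $h^0(2A)=4$. It also gives a section $y\in H^0(2A)$ with $y(p)\ne0$.

Let $x_0,x_1$ be a basis of $H^0(A)$. The function $y/x_0^2$ is nonconstant on $C$, so $x_0y$, $x_1y$ and the four cubic monomials in $x_0,x_1$ are linearly independent. On the other hand, $h^0(3A)\le4+h^0(C,3p)=6$. This proves (b).

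The divisors of $x_0$ and $x_1$ have no common component, so $\ker\mu_0\cong H^0(B-A)=H^0(E)$. Since $KE=1$, Lemma 2.1 gives $h^0(E)\le1$. Hence $2h^0(B)\le5$. Riemann–Roch and duality give $h^0(B)=2+h^1(A)$ and $h^1(B)=h^1(A)$, which proves (c). ∎

**Proposition 2.5.** *The surface $S$ has a special line bundle if and only if its canonical map has degree 2 onto a quadric and $S$ has no genus 2 pencil.*

*Proof.* Let $A$ be special. There is no genus 2 pencil by Lemma 2.3. Since $\omega_C=\mathcal O_C(4p)$, adjunction gives $B|_C=\mathcal O_C(2p)$.

If $h^0(E)=0$, then both $\mu_0$ and the restriction $H^0(B)\to H^0(C,2p)$ are isomorphisms. The canonical map is then the map to $\mathbb P^1\times\mathbb P^1$ given by $|A|$ and $|B|$, and it has degree 2.

If $0\ne e\in H^0(E)$, then $H^0(K)=e\,H^0(2A)$. The canonical map is then $(x_0:x_1:y)$, of degree 2 onto the quadric cone $\mathbb P(1,1,2)$.

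For the converse, let $\iota$ be the canonical involution. The rulings of the quadric give pencils without fixed components on $S$, of classes $A$ and $A'$. These coincide if the quadric is a cone. The class $K-A-A'$ is effective, so we may assume $KA\le3$. By Lemma 2.1, $KA=3$, $A^2=1$, and $|A|$ is a genus 3 pencil with one base point $p$.

The involution $\iota$ fixes $p$ and induces the hyperelliptic involution on a general member $C$. It acts by $-1$ on $T_pC$ for general $C$, so $p$ is an isolated fixed point.

As in [BP], blow up the isolated fixed points and form the quotient $\hat S\to\hat T$. The surface $\hat T$ is smooth and rational. The exceptional curve over $p$ maps to a $(-2)$-curve $N$. The pencil $|A|$ descends to a genus 0 pencil $|\Gamma|$ with $\Gamma^2=0$ and $\Gamma N=1$.

For $H=2\Gamma+N$ we have
$$H^2=2,\qquad K_{\hat T}H=-4,\qquad (K_{\hat T}-H)\Gamma<0.$$
Riemann–Roch gives $h^0(H)\ge4$. The classes $H$ and $2A$ have the same pullback to $\hat S$, so $A$ is special. ∎

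## 3. A special line bundle extends to every deformation

Let $\pi:\mathcal S\to\Delta$ be a smooth proper family with central fibre $S$, and let $A$ be special on $S$.

**Proposition 3.1.** *The line bundle $A$ extends to a line bundle $\mathcal A$ on $\mathcal S$.*

*Proof.* Put $R_k=\mathbb C[t]/(t^k)$ and $S^{(k)}=\mathcal S\times_\Delta\operatorname{Spec}R_k$. Let $K_k$ be the relative canonical bundle of $S^{(k)}$. Assume that $A$ extends to $A_k$ on $S^{(k)}$. We show that it extends to $S^{(k+1)}$. The main point is to use the obstruction to extending all the way to $S^{(2k)}$.

*Step 1: the obstruction class.* The map $g\mapsto1+t^kg$ gives an exact sequence
$$0\to\mathcal O_{S^{(k)}}\to\mathcal O^*_{S^{(2k)}}\to\mathcal O^*_{S^{(k)}}\to1,$$
and hence a homomorphism $o:\operatorname{Pic}S^{(k)}\to H^2(\mathcal O_{S^{(k)}})$. We have $o(K_k)=0$. The image of $o(L)$ in $H^2(\mathcal O_S)$ is the obstruction to extending $L$ to $S^{(k+1)}$.

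We use the standard fact that sections kill the obstruction:
$$s\cdot o(L)=0\ \text{ in }H^2(S^{(k)},L)\qquad\text{for every }s\in H^0(S^{(k)},L).\tag{1}$$
To check it, lift the transition functions of $L$ and the local expressions of $s$ to functions $g_{ij}$ and $s_i$ on $S^{(2k)}$. Write
$$g_{ij}g_{jl}=g_{il}(1+t^k\eta_{ijl}),\qquad s_i-g_{ij}s_j=t^k\xi_{ij}.$$
Then $(\eta_{ijl})$ represents $o(L)$, and $\xi_{ij}+g_{ij}\xi_{jl}-\xi_{il}=-\eta_{ijl}s_i$ on $S^{(k)}$. This proves (1).

Put $\eta=o(A_k)$. Suppose, for a contradiction, that its reduction $\eta_0\in H^2(\mathcal O_S)$ is nonzero.

*Step 2: $K_k-2A_k$ has a section that is nonzero modulo $t$.* Put $B_k=K_k-A_k$. We have $h^1(A)=h^1(B)=h^1(K)=0$. So $H^0(A_k)$, $H^0(B_k)$ and $H^0(K_k)$ are free $R_k$-modules of ranks $2,2,4$, and they reduce modulo $t$ to the corresponding spaces on $S$. Consider
$$H^0(A_k)\otimes_{R_k} H^0(B_k)\xrightarrow{\ \mu\ }H^0(K_k)\xrightarrow{\ \lambda\ }R_k,$$
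where $\mu$ is multiplication and $\lambda(\omega)=\operatorname{tr}(\eta\,\omega)$.

By Serre duality $\lambda$ is nonzero modulo $t$. So it is surjective, and $\ker\lambda$ is a free direct summand of rank 3. By (1), $\lambda\mu=0$. The reduction $\mu_0$ has rank at least 3 by Lemma 2.4(c), so Nakayama's lemma shows that $\mu$ maps onto $\ker\lambda$. Hence $\ker\mu$ is a free direct summand of rank 1.

Let $x_0,x_1$ be a basis of $H^0(A_k)$. A generator of $\ker\mu$ gives a relation $x_0s_1=x_1s_0$, where $s_0,s_1\in H^0(B_k)$ are not both zero modulo $t$. The sections $x_0,x_1$ generate $A_k$ away from $p$ and form a regular sequence at $p$. Therefore $s_i=ex_i$ for some $e\in H^0(K_k-2A_k)$. Its reduction $e_0\in H^0(S,E)$ is nonzero.

*Step 3: the contradiction.* We have $o(K_k-2A_k)=-2\eta$. Apply (1) to $e$ and reduce modulo $t$. This gives $e_0\eta_0=0$ in $H^2(S,E)$. So $\eta_0$ pairs to zero with $e_0H^0(S,2A)$. Since $h^0(2A)=4$, this subspace is all of $H^0(S,K)$. Serre duality gives $\eta_0=0$, a contradiction.

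*Step 4: passage to the disc.* By induction, $A$ extends to every $S^{(k)}$. Consider $c_1(A)\in H^2(S,\mathbb Z)=H^2(\mathcal S,\mathbb Z)$. Its image in
$$H^2(\mathcal O_{\mathcal S})=H^0(\Delta,R^2\pi_*\mathcal O_{\mathcal S})$$
is a section of a vector bundle vanishing to infinite order at $0$, so it is zero. The exponential sequence gives a line bundle $\mathcal A$ with this Chern class. It restricts to $A$ because $q(S)=0$. ∎

## 4. The extension stays special

The next lemma is a case of the invariance of the parity of theta characteristics, which goes back to Mumford [Mu]. Our curves may be nonreduced, so we give a direct proof.

**Lemma 4.1.** *Let $\mathcal G\subset\mathcal S$ be an effective divisor, flat over $\Delta$, with $\omega_{\mathcal G/\Delta}\cong\mathcal O_{\mathcal G}$. If $h^0(\mathcal O_{G_0})=2$, then $h^0(\mathcal O_{G_t})=2$ for small $t$.*

*Proof.* Let $R=\mathcal O_{\Delta,0}$ and $M=(R^1\pi_*\mathcal O_{\mathcal G})_0$. By duality, $h^0(\mathcal O_{G_t})=h^1(\mathcal O_{G_t})$ for all $t$. In particular $M/tM=H^1(\mathcal O_{G_0})$ has dimension 2, and it suffices to show that $M$ is free.

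Suppose not. Choose a direct summand $R\xi\cong R/(t^k)$ with $k\ge1$. The reduction $\xi_0\in H^1(\mathcal O_{G_0})$ is nonzero. Let $\partial$ be the coboundary map of
$$0\to\mathcal O_{\mathcal G}\xrightarrow{t^k}\mathcal O_{\mathcal G}\to\mathcal O_{\mathcal G}/t^k\to0.$$
Then $\xi=\partial f$ for some $f\in H^0(\mathcal O_{\mathcal G}/t^k)$.

The reduction $\bar f\in H^0(\mathcal O_{G_0})$ is not a constant $c$. Otherwise $t^{k-1}(f-c)=0$, which would give $t^{k-1}\xi=0$. So $1,\bar f$ is a basis of $H^0(\mathcal O_{G_0})$.

Choose local lifts $f_i$ of $f$, with $f_i-f_j=t^k\xi_{ij}$. Then $f_i^2-f_j^2=t^k(f_i+f_j)\xi_{ij}$. Hence the torsion element $\partial(f^2)\in M$ reduces to $2\bar f\xi_0$.

The trivialization of $\omega_{\mathcal G/\Delta}$ gives a trace map $M\to R$. It kills torsion, and it reduces to the trace map of $G_0$. Therefore $\operatorname{tr}(\xi_0)=\operatorname{tr}(\bar f\xi_0)=0$. Serre duality on $G_0$ gives $\xi_0=0$, a contradiction. ∎

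**Proposition 4.2.** *For every $t\in\Delta$, the restriction $A_t$ of $\mathcal A$ to the fibre $S_t$ is special.*

*Proof.* Since $h^1(A)=0$, the sections of $A$ extend to nearby fibres. The loci where $h^0$ is at least a given number are closed analytic subsets of $\Delta$, so $h^0(A_t)\ge2$ for all $t$.

Suppose that $h^0(2A_t)\le3$ for some $t$. After shrinking $\Delta$ around $0$, we may assume this for all $t\ne0$.

*Step 1: $3A_t-K_{S_t}$ is effective for $t\neq0$.* We work on $S_t$ and drop the subscript. Since $\chi(2A)=4$, we have $h^2(2A)\geq1$. So there is an effective divisor $E\sim K-2A$.

As $KE=1$, we can write $E=D+Z$, where $D$ is irreducible with $KD=1$ and $Z$ is a sum of $(-2)$-curves. By Lemma 2.2, the classes $K$, $A$ and $E$ are orthogonal to all $(-2)$-curves. So $L=(K+E-A)|_E$ has degree $-1$ on $D$ and degree 0 on the other components.

We claim that $H^0(E,L)=0$. Given a nonzero section, let $E'<E$ be the maximal subdivisor on which it vanishes, and put $E''=E-E'$. The section induces a section of $L(-E')|_{E''}$ with finitely many zeros. Hence $\deg L|_{E''}\ge E'E''$ (see [BHPV, II.12]). Now $D\le E'$, so $0<E''\le Z$. This gives $0\ge E'E''=-(E'')^2>0$, which is absurd.

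By duality, $h^1(A|_E)=0$. Since $\chi(\mathcal O_E)=0$ and $AE=1$, we get $h^0(A|_E)=1$. As $h^0(A)\ge2$, the class $A-E=3A-K$ is effective.

*Step 2: applying Lemma 4.1.* By Step 1, the bundle $3\mathcal A-K_{\mathcal S/\Delta}$ has a nonzero section. Divide it by the largest possible power of $t$ and shrink $\Delta$. Its divisor $\mathcal G$ is then flat over $\Delta$.

On the central fibre $AG_0=0$, so a general $C\in|A|$ is disjoint from $G_0$. Extend the equation of $C$ to a section of $\mathcal A$. After shrinking $\Delta$ again, this section cuts out smooth genus 3 curves $C_t\subset S_t$ and vanishes nowhere on $\mathcal G$. Hence
$$\omega_{\mathcal G/\Delta}\cong\mathcal A^{\otimes3}|_{\mathcal G}\cong\mathcal O_{\mathcal G}.$$

Since $q=0$, the sequence $0\to\mathcal O(K_{S_t})\to\mathcal O(3A_t)\to\omega_{G_t}\to0$ gives
$$h^0(3A_t)=4+h^0(\mathcal O_{G_t}).$$
By Lemma 2.4(b), $h^0(\mathcal O_{G_0})=2$. Lemma 4.1 then gives $h^0(3A_t)=6$ for small $t$.

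A line bundle of degree 3 on $C_t$ has at most two independent sections. Therefore $h^0(2A_t)\ge6-2=4$, a contradiction. ∎

**Example 4.3.** Special line bundles exist. Let $W\subset\mathbb P(1,1,2,7)$ be the surface
$$\zeta^2=\big(y-h(x_0,x_1)\big)\prod_{j=1}^3(y-jx_0^2)(y-jx_1^2),$$
where $h$ is a general quadratic form. This is one of Du Val's double planes (see [BCP3, §2.1]). It avoids the singular points of the ambient space, and it has $\mathcal O_W(1)^2=1$ and $\omega_W=\mathcal O_W(3)$.

Apart from nodes, $W$ is singular only at $(1:0:0:0)$ and $(0:1:0:0)$. These two points are simple elliptic singularities of degree 1. Let $S$ be the minimal resolution, with exceptional elliptic curves $Z_0,Z_1$ of square $-1$, and let $A$ be the pullback of $\mathcal O_W(1)$. Then
$$K_S=3A-Z_0-Z_1,\qquad K_S^2=7,\qquad K_SA=3,$$
$$H^0(K_S)=\langle x_0^2x_1,\ x_0x_1^2,\ x_0y,\ x_1y\rangle.$$
These four forms have finitely many common zeros on $W$, and $K_S$ is nonnegative on the exceptional curves. So $K_S$ is nef, and $S$ is minimal of general type with $p_g=4$. Finally $h^0(A)=2$ and $h^0(2A)=4$, so $A$ is special.

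**Proof of Theorem B.** Let $\mathcal U\subset\mathcal M_7$ be the set of surfaces with a special line bundle. It is a union of connected components by Propositions 3.1 and 4.2, and it is nonempty by Example 4.3.

By Proposition 2.5, $\mathcal U$ contains no surface with birational canonical map. By (K7), it is therefore disjoint from the connected set $\mathcal N_{36}\cup\mathcal N'_{36}$. Hence $\mathcal U=\mathcal N_{38}$. Proposition 2.5 gives the stated description of this component. ∎

## 5. The case $K^2=6$

Let $X=\{F=0\}\subset\mathbb P(1,1,2,3)$ be a hypersurface of degree 9, in coordinates $x_0,x_1,y,z$. Assume that $F=z^3+\cdots$ and that $X$ has at most rational double points.

Then $\omega_X=\mathcal O_X(2)$, $K_X^2=6$ and $p_g=4$. The canonical map is the finite triple cover $X\to\mathbb P(1,1,2)$. So $X$ is the canonical model of a surface of type II.

**Proposition 5.1.** *If the monomial $y^3z$ does not occur in $F$, then $X$ deforms to surfaces of type I.*

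The closure of type II is an irreducible component of $\mathcal M_6$, so a general surface of type II has no such deformation. The proposition shows that type II is nevertheless not open.

We deform the canonical ring so that some generators can be eliminated, in the manner of Dicks and Reid [Re] and of [BCP1, BCP2].

*Proof. Step 1: a normal form.* The canonical ring of $X$ is the even part of $\mathbb C[x_0,x_1,y,z]/(F)$, with degrees halved. It is generated by

- $u_0=x_0^2,\ u_1=x_0x_1,\ u_2=x_1^2$ and $y$ in degree 1,
- $v_0=x_0z$ and $v_1=x_1z$ in degree 2,
- $w=z^2$ in degree 3.

Complete the cube to remove the $z^2$ terms of $F$. This does not create $y^3z$, because the coefficient of $z^2$ lies in $(x_0,x_1)$. After a linear change of $x_0,x_1$, the monomial $x_1y^4$ does not occur either. Then
$$F=z^3+x_0a+x_1b,\qquad b=u_2c+v_1d.$$
Here $c$ is a cubic form and $d$ a quadratic form in $u_2,y$. The polynomial $a(u_0,u_1,u_2,y,v_0,v_1)$ has weighted degree 4, and has degree at most one in $(v_0,v_1)$.

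*Step 2: the family.* Now regard the seven generators as independent variables, and give $t$ degree 0. Let $\mathcal R$ be the quotient of $\mathbb C[t][u_0,u_1,u_2,y,v_0,v_1,w]$ by the homogeneous polynomials
$$
\begin{aligned}
r_1&=u_0u_2-u_1^2-tv_0-t^2d,\\
r_2&=u_2v_0-u_1v_1-tw,\\
r_3&=u_1v_0-u_0v_1-t^2c,\\
r_4&=v_1^2-u_2w-ta,\\
r_5&=u_1w-v_0v_1-tb,\\
r_6&=u_0w-v_0^2-t(u_1c+v_0d),\\
r_7&=v_0w+u_0a+u_1b+t(v_1c+wd),\\
r_8&=v_1w+u_1a+u_2b,\\
r_9&=w^2+v_0a+v_1b.
\end{aligned}
$$

*Step 3: the fibre at $t=0$.* Up to sign, $r_1,\dots,r_6$ become the $2\times2$ minors of
$$\begin{pmatrix}u_0&u_1&v_0\\u_1&u_2&v_1\\v_0&v_1&w\end{pmatrix}.$$
These are the Veronese relations, and they present the even part of $\mathbb C[x_0,x_1,y,z]$. The polynomials $r_7,r_8,r_9$ become $x_0F,\ x_1F,\ zF$, which generate the even part of the ideal $(F)$. So $\mathcal R/t\mathcal R$ is the canonical ring of $X$.

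This ring is free over $\mathbb C[u_0,u_2,y]$ with basis $1,u_1,v_0,v_1,w,u_1w$. Its Hilbert series is
$$\frac{1+s+2s^2+s^3+s^4}{(1-s)^3}.\tag{2}$$

*Step 4: the fibres at $t\ne0$.* Direct expansion gives
$$
\begin{aligned}
tr_5&=v_1r_1-u_1r_2+u_2r_3,\\
tr_6&=v_0r_1-u_0r_2+u_1r_3,\\
tr_7&=-wr_1-v_1r_3-u_0r_4-u_1r_5,\\
tr_8&=-v_1r_2-u_1r_4-u_2r_5,\\
tr_9&=-wr_2-v_0r_4-v_1r_5.
\end{aligned}
$$
So for fixed $t\ne0$ the ideal is generated by $r_1,\dots,r_4$. Use $r_1$ to eliminate $v_0$, and then $r_2$ to eliminate $w$. The fibre of $\mathcal R$ becomes
$$\mathbb C[u_0,u_1,u_2,y,v_1]/(f_3,f_4),$$
where $f_3$ and $f_4$ are the images of $r_3$ and $r_4$, of degrees 3 and 4.

We have $f_3=-u_0v_1+g(u_0,u_1,u_2,y)$, where $g$ contains the term $-u_1^3/t$. So $f_3$ is irreducible. The polynomial $f_4$ is monic of degree 2 in $v_1$, so $f_3$ does not divide it. Hence $f_3,f_4$ is a regular sequence, and the Hilbert series of the fibre is
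$$\frac{(1-s^3)(1-s^4)}{(1-s)^4(1-s^2)}=\frac{(1+s+s^2)(1+s^2)}{(1-s)^3}.$$
This equals (2).

*Step 5: conclusion.* Each graded piece of $\mathcal R$ is a finitely generated $\mathbb C[t]$-module of constant fibre dimension, so it is free. Thus $\operatorname{Proj}\mathcal R\to\mathbb A^1$ is a flat projective family with central fibre $X$.

Having at most rational double points and ample canonical class is an open condition. So for small $t$ the fibre $X_t$ is a canonical model with $K^2=6$ and $p_g=4$.

For $t\ne0$, the surface $X_t$ is a complete intersection of type $(3,4)$ in $\mathbb P(1,1,1,1,2)$. It avoids the singular point of that space, because $f_4$ contains $v_1^2$. By adjunction $\omega_{X_t}=\mathcal O(1)$. So the canonical system is spanned by $u_0,u_1,u_2,y$ and has no base points.

There is no relation of degree at most 2, so the canonical image has degree at least 3. The canonical map therefore has degree at most 2, and $X_t$ is of type I. ∎

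**Proof of Theorem A.** Take
$$F=z^3+x_0y^4+x_0^9+x_1^9,$$
so that $a=y^4+u_0^4$, $c=u_2^3$ and $d=0$. The partial derivatives of $F$ vanish simultaneously only at the origin. The only singular point of $\mathbb P(1,1,2,3)$ on $X$ is $(0:0:1:0)$. There $X$ is the quotient of the $(x_1,z)$-plane by $\pm1$, which is a node.

Thus $X$ is of type II, and by Proposition 5.1 it deforms to type I. The two connected components in (K6) therefore coincide. ∎
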